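\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Pf}{\noindent{\em Proof.} }
\newcommand{\EPf}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Gl}{\mathrm{GL}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\End}{End}
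\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\newcommand{\nin}{\noindent}
\newcommand{\msk}{\medskip}
\newcommand{\ssk}{\smallskip}

\title{Contractions of Symmetric Spaces:\\
Finiteness, Moduli and Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small
\nin {\bf Abstract.}
We study {\em all} contractions of a semisimple symmetric space, that is,
the closure of the orbit of its Lie triple system under the general linear
group. Their number is finite if and only if the space has constant curvature
or constant holomorphic curvature, and in these cases we list them, over $\R$
and over $\C$. For all other simple complex spaces, the number of moduli of
contractions has the order of $n^2$, where $n$ is the dimension, and in large
dimension their classification is wild. The main tool is a rigidity theorem
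for compressions of the curvature tensor. It shows that, in rank at least
three, {\em two-step nilpotent} spaces fill entire components of the boundary
of the orbit, and that in large rank there are at least $(1/3-o(1))n^2$ moduli.

\msk
\nin {\bf Subject classification.} 14L30, 17A40, 17B70, 17C37, 53C35

\msk
\nin {\bf Key words.} contraction, homotope, Lie triple system, modality,
orbit closure, rigidity, space form, symmetric space, wild problem}

\section*{Introduction}

Locally, a symmetric space is the same thing as a {\em Lie triple system}
(LTS): its tangent space $V$, with the product $[x,y,z]=R(x,y)z$ given by the
curvature tensor. Its {\em contractions}, in the sense going back to Segal
\cite{Se} and In\"on\"u--Wigner \cite{IW}, are the points of the
{\em contraction variety}
\begin{equation}\label{ContEqn}
\Cont(V):=\overline{\Gl(V)\cdot R}\ \subset\ \Hom(V^{\otimes 3},V).
\end{equation}
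Jordan theory gives many examples. To an element $\alpha$ of the structure
variety of a Jordan pair $(V^\pm,T^\pm)$ belongs the {\em homotope}
\begin{equation}\label{HomEqn}
R_\alpha(x,y)z=T^+(x,\alpha y,z)-T^+(y,\alpha x,z),
\end{equation}
and contractions arise when $\alpha$ tends to a singular map (\cite{Be08}).
Bertram and Bieliavsky (\cite{BB1,BB2}) classified the homotopes of the matrix
Jordan pairs and showed that they are fibered over non-degenerate spaces. Their
work leads to two questions. How much of $\Cont(V)$ do homotopes account for?
For which spaces can {\em all} contractions be listed? We obtain three kinds
of results, where $n$ is the dimension and $r$ the rank of $V$.

\begin{enumerate}
\item
A {\em finiteness and classification theorem}. A real or complex semisimple
LTS has finitely many contractions if and only if its complexification is that
of a sphere or of a complex projective space (Theorem \ref{FiniteTh}). We call
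these {\em space forms} and list all their contractions (Proposition
\ref{HomProp}, Theorem \ref{ClassTh}). Homotopes of semisimple Jordan pairs
exhaust the contractions only in constant curvature.
\item
A theorem on {\em maximal contractions}. If $V$ is complex simple and $r\ge3$,
the boundary of the orbit has at least $r-2$ irreducible components consisting
of two-step nilpotent systems, and at least $\lfloor(1-14/r)n\rfloor$ if
$r>14$. Thus $V$ contracts to nilpotent systems with no intermediate
contraction (Theorem \ref{BoundaryTh}).
\item
A {\em gap theorem} for the number $\md(V)$ of moduli of contractions. There
is an absolute constant $C>0$ such that, for every complex simple LTS other
than a space form,
$$
Cn^2\ \le\ \md(V)\ \le\ \tfrac12 n(n-1).
$$
For $r\ge42$ we have $\md(V)\ge\lfloor n^2/3\rfloor-\dim\h$, where $\h$ is the
isotropy algebra. In large dimension the classification contains that of pairs
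of matrices (Corollary \ref{ThirdCor}, Theorem \ref{GapTh}).
\end{enumerate}

\nin
The three items rest on one construction. A flag $A\subset A'\subset V$
compresses the curvature tensor to a trilinear map $A^3\to V/A'$, and this map
defines a two-step nilpotent contraction of $V$. One has to know how much the
compression forgets. Our main technical result (Theorem \ref{RigidTh}) says
that, in a large range of dimensions, it forgets nothing infinitesimally except
the isotropy group and a scaling. We prove this at a special flag, obtained by
splitting a maximal flat into two parts. There the root decomposition turns an
infinitesimal symmetry of the compression into a derivation of the Iwasawa
algebra, hence into an infinitesimal isometry.

\ssk
Earlier classifications fix an ambient structure or a small dimension. Besides
\cite{BB1,BB2}, the first kind includes the limits of symmetric subgroups in
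a fixed group, classified by Cooper, Danciger and Wienhard \cite{CDW}. For the
second kind see \cite{ABCF} (nilpotent LTS of dimension at most $4$) and
\cite{CS} (semisimple Lie algebras of dimension at most $8$). The contractions
of spaces of constant curvature are the classical ones of Cayley--Klein
geometry. Some members of our list for complex projective space are also known.
Those with non-degenerate two-form are the symplectic symmetric spaces of Ricci
type of Cahen, Gutt and Rawnsley \cite{CGR}, and the transition through the
dual numbers was studied by Trettel \cite{Tr}. Two of our methods have standard
antecedents: two-step nilpotent algebras as a source of moduli (\cite{Ne}),
and the detection of boundary components by counting dimensions (\cite{HL}).
The upper bound in item 3 is a direct application of a theorem of Vinberg
\cite{Vi}.

\ssk
Chapter 1 introduces flag contractions and compares them with homotopes.
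Chapter 2 proves the rigidity theorem and applies it to the boundary.
Chapter 3 contains the classification, the finiteness and gap theorems, and
examples.

\ssk
{\bf Notation.} $\K$ is $\R$ or $\C$, and all spaces are finite-dimensional.
Closures are taken in the usual topology; for constructible sets over $\C$
they agree with Zariski closures. Contractions are counted up to isomorphism.

\section{The contraction variety of a Lie triple system}

\subsection{Contractions and their moduli}

A {\em Lie triple system} is a vector space with a trilinear product such that
\begin{description}
\item[(LT1)] $[x,y,z]=-[y,x,z]$,
\item[(LT2)] $[x,y,z]+[y,z,x]+[z,x,y]=0$,
\item[(LT3)] every map $[x,y,\cdot]$ is a derivation of the product.
\end{description}
These conditions are closed, so $\Cont(V)$ consists of Lie triple products.
The {\em Jacobi operator} of $x$ is $\Jac(x)v:=[v,x,x]$.

\begin{dfn}
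Let $V$ be a complex LTS. The {\em boundary} of $\Cont(V)$ is the complement
of the orbit $\Gl(V)\cdot R$. The {\em number of moduli} (or {\em modality})
$\md(V)$ is the maximum of
$$
\dim Y-\max_{y\in Y}\dim \Gl(V)\cdot y
$$
over all irreducible closed $\Gl(V)$-stable subsets $Y\subset\Cont(V)$.
\end{dfn}

\begin{lemma}\label{CountLemma}
Let $V$ be a complex LTS of dimension $n$.
\begin{description}
\item[(1)] $\md(V)\le n(n-1)/2$.
\item[(2)] Let $f:\Omega\to\Cont(V)$ be a morphism from an irreducible variety.
If the inverse image of each orbit has dimension at most $d$, then
$\md(V)\ge\dim\Omega-d$.
\end{description}
\end{lemma}

\Pf
Put $G=\Gl(V)$ and let $B$ be a Borel subgroup.

(1) Vinberg's theorem (\cite{Vi}; see \cite{Ti}, Section 6) states that the
minimal codimension of a $B$-orbit in an irreducible $G$-variety does not
increase on passing to an irreducible closed $B$-stable subvariety. Since
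$\Cont(V)$ has a dense $G$-orbit, this number is at most $\dim G/B$.

(2) Let $Y$ be the closure of $G\cdot f(\Omega)$. The fiber of
$G\times\Omega\to Y$ over $y$ has dimension at most $d+\dim G_y$. For generic
$y$ this gives $\dim Y-\dim G\cdot y\ge\dim\Omega-d$.
\EPf

\subsection{Semisimple systems and roots}\label{RootSec}

We recall some standard facts (see \cite{He}). A complex semisimple LTS $V$ is
the complexification of $\p$, with $[x,y,z]=[[x,y],z]$, where
$\g=\fk\oplus\p$ is a Cartan decomposition of a real semisimple Lie algebra
without compact ideals. The derivation algebra $\h$ of $V$ is the
complexification of $\ad\fk$. Let $\theta$ be the Cartan involution,
$\langle\,,\rangle$ the Killing form, and $\fa\subset\p$ a maximal abelian
subspace. The {\em rank} is $r=\dim\fa$. The system of roots of $\fa$ in $\g$
is irreducible if and only if $V$ is simple. We have
$$
\p=\fa\oplus W,\qquad W:=\bigoplus_{\lambda>0}\p_\lambda .
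$$
For $x\in\p_\lambda$ there is a unique $\hat x\in\fk$ such that
$x^+:=x+\hat x$ lies in the root space $\g_\lambda$. For $h\in\fa$,
\begin{equation}\label{RootEqn}
[h,x]=\lambda(h)\hat x,\qquad [h,\hat x]=\lambda(h)x,\qquad
\Jac(h)x=\lambda(h)^2x .
\end{equation}
The algebra $\fn=\bigoplus_{\lambda>0}\g_\lambda$ is generated by the root
spaces of the simple roots.

The systems of rank one are the complexified LTS of $S^n$ ($n\ge2$),
$\C\PP^m$, $\HH\PP^m$ ($m\ge2$) and of the Cayley plane. Only the first family
has a single positive root. We say that the first two families have
{\em constant curvature} and {\em constant holomorphic curvature},
respectively, and call their members {\em space forms}. For a real semisimple
LTS, these terms and the rank refer to its complexification. Semisimple systems
are always assumed to be non-zero.

\subsection{Flag contractions}

Fix $a,b\ge1$ with $c:=n-a-b\ge0$. Let $\cL_{a,b}$ be the space of trilinear
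maps $t:(\K^a)^3\to\K^b$ satisfying (LT1) and (LT2). Each $t$ defines a LTS
$N(t)$ on $\K^n=\K^a\oplus\K^c\oplus\K^b$: the product is $t$ on $\K^a$, and it
vanishes if an argument lies in $\K^c\oplus\K^b$. This system is
{\em two-step nilpotent}, that is, all iterated products are zero.

\begin{dfn}
Let $\Omega_{a,b}$ be the set of pairs $(i,\pi)$, where $i:\K^a\to V$ is
injective, $\pi:V\to\K^b$ is surjective and $\pi\circ i=0$. The
{\em compression map} is
$$
\psi:\Omega_{a,b}\to\cL_{a,b},\qquad \psi(i,\pi)(x,y,z):=\pi[ix,iy,iz].
$$
We denote the closure of its image by $Z_{a,b}$, and call
$N(\psi(i,\pi))$ the {\em flag contraction} belonging to
$\im i\subset\ker\pi$.
\end{dfn}

\nin
The variety $\Omega_{a,b}$ is smooth and irreducible of dimension $(a+b)n-ab$.
A compression of a subsystem of $V$ is also a compression of $V$, since $\pi$
can be extended.

\begin{lemma}\label{FlagLemma}
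The system $N(t)$ is a contraction of $V$ if and only if $t\in Z_{a,b}$.
Moreover, $N(t)\cong N(t')$ if and only if $t$ and $t'$ lie in the same orbit
of $\Gl_a\times\Gl_b$.
\end{lemma}

\Pf
Given $(i,\pi)$, identify $V$ with $\K^a\oplus\K^c\oplus\K^b$ so that $i$ is
the first inclusion and $\pi$ the last projection. Multiply the basis vectors
of the three summands by $\epsilon,\epsilon^2,\epsilon^3$. Each structure
constant is multiplied by a non-negative power of $\epsilon$, and the exponent
is zero exactly for the constants of $\psi(i,\pi)$. So the limit for
$\epsilon\to0$ is $N(\psi(i,\pi))$. Conversely, if products isomorphic to $R$
tend to $N(t)$, then their components $(\K^a)^3\to\K^b$ lie in the image of
$\psi$ and tend to $t$.

The product of $N(t)$ induces a trilinear map from the quotient by the
annihilator to the span of all products. This map is an invariant of $N(t)$.
We recover $t$ by composing it with a surjection from $\K^a$ and an injection
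into $\K^b$, and these are unique up to $\Gl_a\times\Gl_b$.
\EPf

\subsection{Comparison with homotopes}

This subsection uses the notation of \cite{BB2} and standard Jordan theory
(\cite{Lo75,Mey}).

\begin{lemma}\label{JordanLemma}
Let $R_\alpha$ be a homotope of a real or complex semisimple Jordan pair.
If all its Jacobi operators are nilpotent, then $R_\alpha=0$.
\end{lemma}

\Pf
We may complexify. The Jordan triple system $T=T_\alpha$ on $V=V^+$ has trace
form $\kappa(x,y)=\tr T^+(x,\alpha y,\cdot)$. It is symmetric (\cite{BB2},
Section 2.4), and its kernel is $\ker\alpha$. Choose a maximal tripotent $e$,
possibly zero, with Peirce decomposition $V=V_2\oplus V_1\oplus V_0$. The
operator $\Jac(e)=T(\cdot,e,e)-T(e,\cdot,e)$ is the identity on $V_1$. Hence
$V_1=0$, and $V$ is the direct product of the triple systems $V_2$ and $V_0$.

As $V_0$ has no non-zero tripotent, each $x\in V_0$ is nilpotent, and so
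$\kappa(x,x)=0$. Thus $\kappa(V,V_0)=0$, whence $\alpha V_0=0$ and $V_0$ is
flat. On $V_2$ the map $T^+(e,\alpha\,\cdot\,,e)$ is invertible, so $\kappa$ is
non-degenerate there and $V_2$ is a semisimple Jordan triple system. Its LTS is
the odd part of the fixed algebra of an involution of a semisimple Lie algebra.
This algebra is reductive, so the LTS is a product of a flat system and of
simple ones. By (\ref{RootEqn}) there is no simple factor.
\EPf

\begin{prop}\label{HomProp}
A LTS of constant curvature has the form $R_g(x,y)z=g(y,z)x-g(x,z)y$ with a
non-degenerate symmetric form $g$. Its contractions are the systems $R_{g'}$,
where $g'$ is any symmetric form if $\K=\C$, and any symmetric form whose
positive and negative indices are at most those of $g$ if $\K=\R$. They are all
homotopes. Every other semisimple LTS has a contraction which is not a homotope
of any semisimple Jordan pair.
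\end{prop}

\Pf
The map $g\mapsto R_g$ is linear, injective and equivariant, which gives the
description of real forms and of contractions. The system $R_{g'}$ is the
homotope (\ref{HomEqn}) of the projective Jordan pair $(V,V^*)$ for
$\alpha=g'$.

Any other semisimple system has two positive roots $\lambda\ne\mu$. Choose
$h\in\fa$ with $\lambda(h)^2\ne\mu(h)^2$, and let $x$ be a sum of non-zero
vectors of $\p_\lambda$ and $\p_\mu$. Then $[x,h,h]$ is not in the span of $x$
and $h$. So $\psi$ does not vanish on the complex variety $\Omega_{2,1}$, nor,
if $\K=\R$, on its real points, which are Zariski dense. We get a non-flat
contraction $N(t)$, and Lemma \ref{JordanLemma} applies.
\EPf

\section{Rigidity: motions, roots and boundary components}

In this chapter $V$ is a complex simple LTS of rank $r\ge3$.

\subsection{Motions of a pair of subspaces}

\begin{thm}\label{RigidTh}
Assume that $a+b\le n$ and that one of the following holds:
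\begin{description}
\item[(i)] $a+b=n$ and $1\le b\le r-2$;
\item[(ii)] $a\ge14n/r$ and $b\ge\lfloor r/2\rfloor$.
\end{description}
Then, at a generic point of $\Omega_{a,b}$, the kernel of $d\psi$ has dimension
at most $\dim\h+1$, and the values of the compression span $\C^b$.
In particular,
\begin{equation}\label{DimEqn}
\dim Z_{a,b}\ \ge\ (a+b)n-ab-\dim\h-1 .
\end{equation}
\end{thm}

Both assertions are open conditions. It suffices to check them at one point,
and we choose one defined over the real form $\p$. Write
$$
\rho(x,y,z,w):=\langle[x,y,z],w\rangle=\langle[x,y],[z,w]\rangle .
$$
The components of $\pi$ are scalar products with a basis of
$B:=(\ker\pi)^\perp$, and $B$ is orthogonal to $A:=\im i$. The kernel of
$d\psi$ is therefore the complexification of the following space.

\begin{dfn}
Let $A,B\subset\p$ be orthogonal subspaces. A {\em motion} of $(A,B)$ is a pair
of linear maps $X:A\to\p$, $Y:B\to\p$ such that, for $x,y,z\in A$ and
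$\xi\in B$,
\begin{gather}
\langle Xx,\xi\rangle+\langle x,Y\xi\rangle=0, \label{M1}\\
\rho(Xx,y,z,\xi)+\rho(x,Xy,z,\xi)+\rho(x,y,Xz,\xi)+\rho(x,y,z,Y\xi)=0.
\label{M2}
\end{gather}
The {\em trivial motions} are the restrictions of $(D+s,D-3s)$, with
$D\in\ad\fk$ and $s\in\R$. The pair $(A,B)$ is {\em rigid} if it has no other
motions.
\end{dfn}

\nin
We have to find a rigid pair of dimensions $(a,b)$ such that $[A,A,A]$ spans
$\p$.

\subsection{Construction of a special pair}

Let $\Phi$ be the set of positive roots $\alpha$ such that $\alpha/2$ is not a
root, and put $W_\alpha:=\p_\alpha\oplus\p_{2\alpha}$. We write $x_\alpha$ for
the component of $x\in\p$ in $W_\alpha$. By (\ref{RootEqn}) there is an
injective linear map $\iota:W\to\fk$ such that
$$
[x,h]=\sum_{\alpha\in\Phi}\alpha(h)\,\iota x_\alpha\qquad(x\in\p,\ h\in\fa);
$$
namely $\iota x=-\hat x$ on $\p_\alpha$ and $\iota x=-2\hat x$ on
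$\p_{2\alpha}$. The form $(x|y):=-\langle\iota x,\iota y\rangle$ is a scalar
product on $W$. The spaces $\p_\lambda$ are mutually orthogonal for it, and on
each of them it is a multiple of the Killing form. Put
$\tau(x,y,z):=\langle[x,y],\iota z\rangle$ for $x,y\in\p$ and $z\in W$. For
$h,k\in\fa$ we then have
\begin{align}
\rho(x,h,y,k)&=-\sum_\alpha\alpha(h)\alpha(k)(x_\alpha|y_\alpha)
 &&(x,y\in\p),\label{R2}\\
\rho(x,y,z,k)&=\sum_\gamma\gamma(k)\,\tau(x,y,z_\gamma)
 &&(x,y,z\in\p),\label{R3}\\
\tau(h,y,z)&=-\tau(y,h,z)=\sum_\beta\beta(h)(y_\beta|z)
 &&(y,z\in W).\label{R4}
\end{align}
The form $\tau$ vanishes on $\p_\lambda\times\p_\mu\times\p_\nu$ unless
$\lambda\pm\mu\pm\nu=0$ for some signs. Hence
\begin{equation}\label{Support}
\tau(W_\alpha,W_\beta,W_\gamma)\ne0\ \Longrightarrow\
\mbox{$\alpha,\beta,\gamma$ are all equal, or distinct and coplanar.}
\end{equation}

\begin{lemma}\label{PartitionLemma}
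There are an orthogonal decomposition $\fa=\fa_1\oplus\fa_2$ and a partition of
$\Phi$ into classes with the following properties.
\begin{description}
\item[(P1)] The dimension $d_\Sigma=\dim W_\alpha$ is the same for all $\alpha$
in a class $\Sigma$. Each root in $\Phi$ of height at most $2$ forms a class by
itself.
\item[(P2)] No simple root lies in the span of two distinct roots of the same
class.
\item[(P3)] The roots of a class are linearly independent on $\fa_1$ and on
$\fa_2$. Two distinct roots of $\Phi$ are independent on $\fa_1$, and also on
$\fa_2$ if $\dim\fa_2>1$.
\item[(P4)] For any two classes $\Sigma,\Sigma'$, the bilinear forms
$\alpha\otimes\alpha$ on $\fa_1\times\fa_2$, where
$\alpha\in\Sigma\cup\Sigma'$, are linearly independent.
\item[(P5)] $\dim\fa_1+\sum_\Sigma d_\Sigma\le a$ and $\dim\fa_2\le b$.
\end{description}
\end{lemma}

\Pf
In case (i), let all classes be singletons and take $\fa_2$ generic of
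dimension $b$. Since $\dim\fa_1\ge2$, all conditions hold.

In case (ii) we have $r\ge15$, so the root system is classical. In the usual
coordinates $\Phi$ consists of differences $e_i-e_j$, possibly sums $e_i+e_j$,
and possibly one multiple of each $e_i$. First make the $2r-1$ roots of height
at most $2$ into singletons. Group the remaining differences according to $i+j$
modulo $r+1$, and do the same, separately, with the remaining sums. Group the
remaining multiples of the $e_i$ according to the parity of $i$. The roots in a
group have disjoint sets of indices. So a group has at most $(r+1)/2$ elements,
and we cut it into at most three classes of size at most $\lfloor r/4\rfloor$.

Property (P1) is clear. The span of two differences, or two sums, with disjoint
indices contains no further positive root. The span of $e_i,e_j$ contains a
simple root only if $|i-j|=1$ or $r\in\{i,j\}$, and this does not happen within
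a class. This proves (P2).

Take $\fa_2$ generic of dimension $\lfloor r/2\rfloor$. Restriction to $\fa_1$
and restriction to $\fa_2$ are then injective on the span of any two classes.
This gives (P3), and reduces (P4) to the independence of the quadratic forms
$\alpha^2$ on $\fa$. In a relation $\sum c_\alpha\alpha^2=0$ supported on
$\Sigma\cup\Sigma'$, the coefficient of $e_ie_j$ gives
$c_{e_i-e_j}=c_{e_i+e_j}$. If this number were non-zero, these would be the
only two roots of $\Sigma\cup\Sigma'$ involving $i$, and the coefficient of
$e_i^2$ would not vanish. So only multiples of the $e_i$ occur, and the
relation is trivial.

Let $d$ be the multiplicity of the roots $e_i\pm e_j$. Let $d'=\dim W_\alpha$
for $\alpha$ a multiple of $e_i$, with $d'=0$ in types $A$ and $D$. Put
$\epsilon=1$ in type $A$ and $\epsilon=2$ otherwise. Then
$n\ge\epsilon d\,r(r-1)/2+d'r$, and
$$
\dim\fa_1+\sum_\Sigma d_\Sigma
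\le\frac{r+1}2+d\big(3\epsilon(r+1)+2r-1\big)+8d'
\le7\epsilon d(r-1)+14d'\le\frac{14n}r .
$$
This proves (P5).
\EPf

For each class $\Sigma$ choose a subspace
$A_\Sigma\subset\bigoplus_{\alpha\in\Sigma}W_\alpha$ which projects
isomorphically onto every summand. Thus $A_{\{\alpha\}}=W_\alpha$ for a
singleton. Put
$$
A_0:=\fa_1\oplus\bigoplus_\Sigma A_\Sigma,\qquad B_0:=\fa_2 .
$$

\subsection{Proof of the rigidity theorem}

\begin{prop}\label{RigidProp}
The pair $(A_0,B_0)$ is rigid.
\end{prop}

\Pf
Let $(X,Y)$ be a motion. We may subtract trivial motions from it. Throughout,
$h,h'\in\fa_1$ and $k\in\fa_2$.

\ssk
{\bf Claim 1.} {\em We may assume $X\fa_1\subset\fa$ and $Y\fa_2\subset\fa$.}

Since $[h',k]=0$, Equation (\ref{M2}) for $(x,h,h',k)$ reads
$$
\big\langle[x,h],\ [Xh',k]+[h',Yk]\big\rangle=0 .
$$
By (P3), the vectors $[x,h]$ with $x\in A_0$ span $\iota W$. The second
argument lies in $\iota W$, where the Killing form is definite, and so it
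vanishes. This means $\alpha(k)(Xh')_\alpha=\alpha(h')(Yk)_\alpha$ for all
$\alpha$. As $\alpha$ is non-zero on $\fa_1$ and on $\fa_2$, there is
$u_\alpha\in W_\alpha$ with
$$
(Xh')_\alpha=\alpha(h')u_\alpha,\qquad (Yk)_\alpha=\alpha(k)u_\alpha .
$$
By (\ref{RootEqn}), the map $\sum_\alpha\alpha(\cdot)u_\alpha$ on $\fa$ is the
restriction of some $D\in\ad\fk$. Subtract $(D,D)$.

\ssk
{\bf Claim 2.} {\em We may assume that $X=0$ on $\fa_1$, that $Y=-2\kappa$ is a
scalar, and that
$$
Xx=Sx+\eta(x)\qquad\Big(x\in\bigoplus_\Sigma A_\Sigma\Big).
$$
Here $\eta(x)\in\fa$, the operator $S\in\End(W)$ preserves each $W_\alpha$, and
$S-\kappa$ is skew for $(\,|\,)$.}

Let $x\in A_\Sigma$ and $y\in A_{\Sigma'}$. By (\ref{R2}), Equation (\ref{M2})
for $(x,h,y,k)$ is
\begin{multline}\label{Step2}
\sum_\alpha\alpha(h)\alpha(k)
\big(((Xx)_\alpha|y_\alpha)+(x_\alpha|(Xy)_\alpha)\big)\\
+\sum_\alpha\big(\alpha(Xh)\alpha(k)+\alpha(h)\alpha(Yk)\big)
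(x_\alpha|y_\alpha)=0 .
\end{multline}
Take first $\Sigma=\Sigma'=\{\alpha\}$ and $x=y\ne0$. Then
$(\alpha\circ X)\otimes\alpha+\alpha\otimes(\alpha\circ Y)$ is a multiple of
$\alpha\otimes\alpha$. So $\alpha\circ X=s_\alpha\alpha$ on $\fa_1$ for a
scalar $s_\alpha$, and similarly for $Y$ on $\fa_2$. If $\alpha,\beta$ are
adjacent simple roots, this applies to $\alpha$, $\beta$ and $\alpha+\beta$ by
(P1). Independence of $\alpha,\beta$ on $\fa_1$ gives
$s_\alpha=s_{\alpha+\beta}=s_\beta$. The Dynkin diagram is connected, so $X$ is
a scalar on $\fa_1$. Subtracting a trivial motion $(s,-3s)$, we make this
scalar zero. The same argument shows that $Y$ is a scalar if $\dim\fa_2>1$. If
$\dim\fa_2=1$, this follows from (\ref{M1}), which gives $Y\fa_2\perp\fa_1$.
Write $Y=-2\kappa$.

For $\Sigma\ne\Sigma'$, Equation (\ref{Step2}) and (P4) give $(Xx)_\beta=0$ for
all $\beta\in\Sigma'$. Define $S$ on $W_\alpha$, for $\alpha\in\Sigma$, by
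$Sx_\alpha:=(Xx)_\alpha$, where $x\in A_\Sigma$. Then $Xx-Sx\in\fa$. For
$\Sigma=\Sigma'$, Equation (\ref{Step2}) and (P4) give
$(Sx_\alpha|y_\alpha)+(x_\alpha|Sy_\alpha)=2\kappa(x_\alpha|y_\alpha)$, as
claimed.

\ssk
Define a trilinear form on $W$ by
$$
\Delta(x,y,z):=\tau(Sx,y,z)+\tau(x,Sy,z)+\tau(x,y,(S-2\kappa)z).
$$
Since $S$ preserves each $W_\alpha$, it also has property (\ref{Support}).

\ssk
{\bf Claim 3.} {\em We have $\eta=0$, and $\Delta(W_\alpha,W,W)=0$ for every
simple root $\alpha$.}

Let $\alpha$ be simple, $x\in W_\alpha$, $y\in A_\Sigma$ and
$z\in A_{\Sigma'}$. By (\ref{R3}), Equation (\ref{M2}) for $(x,y,z,k)$ is
$$
\sum_{\gamma\in\Sigma'}\gamma(k)\Big(\tau(Xx,y,z_\gamma)+\tau(x,Xy,z_\gamma)
+\tau(x,y,(S-2\kappa)z_\gamma)\Big)=0 .
$$
By (P3) each bracket vanishes. The vectors $z_\gamma$ fill $W_\gamma$, and
$\Sigma'$ is arbitrary. Using (\ref{R4}) we obtain, now for {\em all} $z\in W$,
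\begin{equation}\label{Step3}
\sum_{\beta\in\Sigma}\Delta(x,y_\beta,z)
+\sum_{\beta\in\Sigma}\beta(\eta(x))(y_\beta|z)-\alpha(\eta(y))(x|z)=0 .
\end{equation}
Suppose $\Sigma\ne\{\alpha\}$. If $z\in W_\alpha$, or if $z\in W_\beta$ with
$\beta\in\Sigma$, then the first sum vanishes by (\ref{Support}) and (P2).
These two choices give $\alpha(\eta(y))=0$ and $\beta(\eta(x))=0$,
respectively. The set $\Phi\setminus\{\alpha\}$ spans $\fa^*$, so the second
equation shows that $\eta$ vanishes on $W_\alpha$ for simple $\alpha$. On every
other $A_\Sigma$ it vanishes by the first equation, applied to all simple
roots.

Thus only the first sum remains in (\ref{Step3}), for every class $\Sigma$.
Take $z\in W_\gamma$. If $\gamma=\alpha$, only $\beta=\alpha$ can contribute.
If $\gamma\ne\alpha$, two contributing roots of $\Sigma$ would span the plane
through $\alpha$ and $\gamma$, contrary to (P2). So at most one term is
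non-zero, hence each term vanishes. The vectors $y_\beta$ fill $W_\beta$, which
proves the claim.

\ssk
{\bf Claim 4.} {\em We have $\kappa=0$, and $S$ preserves every $\p_\lambda$.}

We use the following consequence of $\mathfrak{sl}_2$-theory. If $\lambda,\mu$
are non-proportional roots forming an obtuse angle, and $0\ne E\in\g_\lambda$,
then $\ad E:\g_\mu\to\g_{\lambda+\mu}$ is injective.

Let $\alpha,\beta$ be adjacent simple roots. Then the restriction $\tau_0$ of
$\tau$ to $W_\alpha\times W_\beta\times W_{\alpha+\beta}$ is non-zero. On this
space, $\Delta=0$ says that $\kappa\tau_0+\tau_1=0$, where $\tau_1$ is the sum
of the three forms obtained by applying $S-\kappa$ in one argument of $\tau_0$.
Since $S-\kappa$ is skew, $\tau_1$ is orthogonal to $\tau_0$ for the induced
scalar product on trilinear forms. Hence $\kappa=0$.

The second assertion needs proof only in type $BC_r$, for
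$W_{e_i}=\p_{e_i}\oplus\p_{2e_i}$. Choose $j=i\pm1$ and let
$\alpha=\pm(e_i-e_j)$ be simple. Take $0\ne x\in\p_\alpha=W_\alpha$,
$y\in\p_{2e_i}$ and $z\in\p_{e_j}$, and let $u$ be the component of $Sy$ in
$\p_{e_i}$. The form $\tau$ vanishes on
$\p_\alpha\times\p_{2e_i}\times W_{e_j}$, by the parity of the coefficient of
$e_i$. Therefore $0=\Delta(x,y,z)=\tau(x,u,z)$. As $z$ is arbitrary, we get
$[E,u^+]=0$, where $E$ is whichever of $x^+,\theta x^+$ lies in $\g_{e_j-e_i}$.
So $u=0$. Thus $S$ preserves $\p_{2e_i}$ and, being skew, also $\p_{e_i}$.

\ssk
{\bf Conclusion.}
Extend $S$ by zero on $\fa$. By Claim 4 it is skew for the Killing form on
$\p$. Transport it to $\fa\oplus\fn$ by the projection
$\fa\oplus\fn\to\p$ along $\fk$, which sends $x^+$ to $x$.

Let $x\in\p_\lambda$ and $y\in\p_\mu$, and write $[x^+,y^+]=u^+$ with
$u\in\p_{\lambda+\mu}$. Since $x=\frac12(x^+-\theta x^+)$, and likewise for
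$y$, the bracket $[x,y]$ equals $\frac12\hat u$ plus terms of weight
$\pm(\lambda-\mu)$. Hence, for $z\in\p_{\lambda+\mu}$, the number $\tau(x,y,z)$
is a fixed non-zero multiple of $\langle u,z\rangle$. As $S$ is skew, Claim 3
gives
$$
S[v,w]=[Sv,w]+[v,Sw]\qquad\mbox{for all }w\in\fn
$$
whenever $v$ lies in the root space of a simple root. The elements $v$ with
this property form a subalgebra, so $S$ is a derivation of $\fn$. It preserves
the root spaces, hence is a derivation of $\fa\oplus\fn$.

The simply connected group with Lie algebra $\fa\oplus\fn$, with the left
invariant metric induced from $\p$, is the Riemannian symmetric space of
$(\g,\fk)$. The skew derivation $S$ generates a group of isometric
automorphisms of it. These fix the base point and preserve the curvature
tensor. So $S$ is a derivation of the LTS $\p$, that is, $S\in\ad\fk$. Finally,
$X$ and $Y$ are the restrictions of $S$, and the motion is trivial.
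\EPf

\nin{\it Proof of Theorem \ref{RigidTh}.}
By (P5) there are orthogonal subspaces $A\supset A_0$ and $B\supset B_0$ of
dimensions $a$ and $b$.

First, $[A_0,A_0,A_0]$ spans $\p$. Indeed, let $v$ be orthogonal to it. The
equations $\rho(x,h,h',v)=0$, for $x\in A_\Sigma$ and $h,h'\in\fa_1$, give
$v\in\fa$ by (\ref{R2}) and (P3). Then $\rho(x,h,x,v)=0$, for $x\in W_\alpha$
with $\alpha$ simple, gives $v=0$.

Now let $(X,Y)$ be a motion of $(A,B)$. By Proposition \ref{RigidProp} we may
assume that it vanishes on $(A_0,B_0)$. Equation (\ref{M2}) with $x,y,z\in A_0$
then gives $Y=0$. Let $x\in A$. From $\rho(Xx,h,y,k)=0$, for $h\in\fa_1$,
$k\in\fa_2$ and $y\in A_\Sigma$, we get $Xx\in\fa$. From $\rho(y,Xx,y,k)=0$,
for $y\in W_\alpha$ with $\alpha$ simple, we get $Xx=0$. So $(A,B)$ is rigid.
\EPf

\subsection{Boundary components and moduli}

\begin{thm}\label{BoundaryTh}
Let $V$ be a complex simple LTS of dimension $n$ and rank $r\ge3$. For every
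integer $a$ with
$$
\min(14n/r,\ n-r+2)\ \le\ a\ \le\ n-1,
$$
the set $\cN_a:=\Gl_n\cdot N(Z_{a,n-a})$ is an irreducible component of the
boundary of $\Cont(V)$. These components are distinct, have codimension one in
$\Cont(V)$, and consist of two-step nilpotent systems. A generic member $N$ of
$\cN_a$ is a maximal contraction: if $V$ contracts to $V'$ and $V'$ contracts
to $N$, then $V'\cong V$ or $V'\cong N$.
\end{thm}

\Pf
Put $b=n-a$. If $b\le r-2$, condition (i) of Theorem \ref{RigidTh} holds;
otherwise (ii) holds. The stabilizer $P\subset\Gl_n$ of the subspace $\C^b$
acts on $N(\cL_{a,b})$ through $\Gl_a\times\Gl_b$, so it preserves
$N(Z_{a,b})$. The map
$$
\Gl_n\times_P N(Z_{a,b})\to\Cont(V)
$$
is proper, and hence its image $\cN_a$ is closed and irreducible. For generic
$t\in Z_{a,b}$ the products of $N(t)$ span $\C^b$. So the map is generically
injective, and $\cN_a$ determines $a$. By (\ref{DimEqn}),
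$$
\dim\cN_a=ab+\dim Z_{a,b}\ \ge\ n^2-\dim\h-1=\dim\Cont(V)-1 .
$$
As $\cN_a$ lies in the boundary, it is a component of codimension one.

A generic $N\in\cN_a$ lies on no other component, and its orbit has maximal
dimension in $\cN_a$. If $V'\not\cong V$, a boundary component containing $V'$
also contains $N$, and so is $\cN_a$. The orbit of $V'$ is then no larger in
dimension than that of $N$, and has $N$ in its closure. So the two orbits
coincide.
\EPf

\begin{cor}\label{ThirdCor}
Under the assumptions of Theorem \ref{RigidTh}, with $c=n-a-b$, we have
$\md(V)\ge ab+bc+ca-\dim\h$. In particular, if $r\ge42$, then
$$
\md(V)\ \ge\ \Big\lfloor\frac{n^2}3\Big\rfloor-\dim\h
\ \ge\ \Big\lfloor\frac{n^2}3\Big\rfloor-\frac{n^2}{2r}-n .
$$
\end{cor}

\Pf
The pairs of scalars $(s,s^3)$ act trivially on $\cL_{a,b}$, so the orbits of
$\Gl_a\times\Gl_b$ have dimension at most $a^2+b^2-1$. Lemmas \ref{CountLemma}
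and \ref{FlagLemma}, together with (\ref{DimEqn}), give the first bound.

For $r\ge42$, choose $a\ge b\ge c$ with $a-c\le1$. Then (ii) holds and
$ab+bc+ca=\lfloor n^2/3\rfloor$. The centralizer of $\fa$ in $\fk$ has
codimension $n-r$ and embeds in $\bigoplus_\lambda\mathfrak{so}(\p_\lambda)$.
Each Weyl group orbit of roots spans $\fa^*$, so $\dim\p_\lambda\le n/r$. Hence
$\dim\h\le n+n^2/(2r)$.
\EPf

\section{Classification}

\subsection{Spaces of constant holomorphic curvature}

Let $\dim V=n=2m\ge4$. A pair $(\omega,J)$, consisting of a skew-symmetric form
and an endomorphism of $V$, is called {\em admissible} if
$$
J^2=\delta\ \mbox{ is a scalar},\qquad \tr J=0,\qquad
g(x,y):=\omega(x,Jy)\ \mbox{ is symmetric}.
$$
It is {\em non-degenerate} if $g$ is. To an admissible pair we associate
\begin{equation}\label{RoJ}
R_{\omega,J}(x,y)z:=g(y,z)x-g(x,z)y+\omega(y,z)Jx-\omega(x,z)Jy
-2\omega(x,y)Jz .
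\end{equation}
For $\delta=-1$ and $g$ positive definite, this is the curvature tensor of
$\C\PP^m$. It depends only on $\omega\otimes J$.

\begin{lemma}\label{UniqueLemma}
The product $R_{\omega,J}$ determines the tensor $\omega\otimes J$. In
particular, it vanishes only if $\omega=0$ or $J=0$.
\end{lemma}

\Pf
We have $R_{\omega,J}(x,y)x=g(x,y)x-g(x,x)y-3\omega(x,y)Jx$. The trace in $y$
is $-(n+2)g(x,x)$. So the product determines $g$, and then the polynomial map
$x\mapsto\omega(x,\cdot)\otimes Jx$, which is zero only if $\omega=0$ or $J=0$.
If two pairs give the same non-zero map, then $\omega(x,\cdot)$ and
$\omega'(x,\cdot)$ are linearly dependent for all $x$. Since $\omega$ has rank
at least two, this forces $\omega'=s\omega$, and then $J'=s^{-1}J$.
\EPf

Consequently, for a real form of such a system the tensor $\omega\otimes J$ is
real, and both factors can be chosen real. Over either field, the systems of
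constant holomorphic curvature are therefore the $R_{\omega,J}$ with
non-degenerate pairs. After rescaling there are two types.
\begin{description}
\item[Split type:] $\K=\R$ or $\C$, and $\delta=1$. Then $\omega$ is a pairing
between the two eigenspaces of $J$, both of dimension $m$.
\item[Hermitian type $(p,q)$:] $\K=\R$ and $\delta=-1$. Then $g$ is the real
part of a Hermitian form of signature $(p,q)$, where $p+q=m$.
\end{description}
For $\delta=0$ we need the following blocks. In the table, $J$ annihilates
$u,u',Jw,Jw'$, and $\omega$ is zero on the pairs of basis vectors not shown.

\msk
\begin{center}
\begin{tabular}{llll}
label & dimension & basis & form $\omega$\\
\hline
1 & 1 & $u$ & $0$\\
2 & 2 & $w,Jw$ & $0$\\
3 & 2 & $u,u'$ & $\omega(u,u')=1$\\
4 & 3 & $w,Jw,u$ & $\omega(w,u)=1$\\
5 & 4 & $w,Jw,w',Jw'$ & $\omega(w,w')=1$\\
$6^\pm$ & 2 & $w,Jw$ & $\omega(w,Jw)=\pm1$
\end{tabular}
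\end{center}

\nin Over $\C$, the blocks $6^+$ and $6^-$ are isomorphic and are identified.

\begin{thm}\label{ClassTh}
Let $V$ have constant holomorphic curvature and dimension $2m\ge4$. The
following is a complete list, without repetitions, of its non-flat
contractions.
\begin{description}
\item[(I)] In split type, the $R_{\omega,J}$ with $\delta=1$, one for each rank
$1,\ldots,m$ of the pairing. In Hermitian type $(p,q)$, the $R_{\omega,J}$ with
$\delta=-1$, one for each signature $(p',q')\ne(0,0)$ with $p'\le p$ and
$q'\le q$.
\item[(II)] The $R_{\omega,J}$, where $(\omega,J)$ is a direct sum of blocks of
total dimension $2m$, with $\omega\ne0$ and $J\ne0$. In Hermitian type $(p,q)$,
the block $6^+$ may occur at most $p$ times and $6^-$ at most $q$ times. In
split type there is no restriction.
\end{description}
\end{thm}

\Pf
{\bf Claim 1.} {\em Every non-flat contraction is $R_{\omega,J}$, where
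$(\omega,J)$ is a limit of pairs defining systems isomorphic to $V$.}

Write a convergent sequence in the orbit as $s_\nu R_{\omega_\nu,J_\nu}$, with
$s_\nu>0$ and with $\omega_\nu,J_\nu$ of norm one. A subsequence of the pairs
converges to an admissible pair, whose product is non-zero by Lemma
\ref{UniqueLemma}. So $s_\nu$ converges as well, and it can be absorbed in
$\omega_\nu$.

\ssk
Suppose the limit has $\delta\ne0$. Over $\R$, its sign is that of the
$\delta_\nu$, and in Hermitian type the positive and negative indices can only
drop. So the limit is in list (I). Conversely, each member of (I) is obtained
by letting some coefficients of a diagonal pairing, or of a diagonal Hermitian
form, tend to zero. From now on $\delta=0$.

\ssk
{\bf Claim 2.} {\em An admissible pair with $J^2=0$ is a direct sum of blocks,
with uniquely determined multiplicities.}

If $g\ne0$, choose $w$ with $g(w,w)=\pm1$. Then $w,Jw$ span a block $6^\pm$,
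and its $\omega$-orthogonal is a $J$-stable complement. So we may assume $g=0$.
Then $\omega$ descends to $\bar V=V/\im J$. Let $Z$ be its radical there, and
put $\bar K=\ker J/\im J$. Choose a complement $K'$ of $Z\cap\bar K$ in
$\bar K$, and a complement $U\supset K'$ of $Z$ in $\bar V$. Take a basis of
$Z$ adapted to $Z\cap\bar K$, and a symplectic basis of $U$ adapted to $K'$.
Lift these vectors to $V$, and adjoin $Jw$ for each lift $w$ not in $\ker J$.
This is a basis of $V$. The basis of $Z$ gives blocks 1 and 2. A symplectic
pair gives a block 3, 4 or 5, according as two, one or none of its members lie
in $K'$.

The signature of $g$ (its rank, if $\K=\C$) gives the multiplicities of
$6^\pm$. After subtracting their contributions, the other multiplicities
$k_1,\ldots,k_5$ are determined by
\begin{gather*}
\mathrm{rank}\,J=k_2+k_4+2k_5,\qquad
\mathrm{rank}\,\omega=2(k_3+k_4+k_5),\qquad
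\mathrm{rank}\,\omega|_{\ker J}=2k_3,\\
\dim(\ker J\cap\mathrm{rad}\,\omega)=k_1+k_2+k_4+2k_5,\qquad
\dim V=k_1+2k_2+2k_3+3k_4+4k_5 .
\end{gather*}

\ssk
{\bf Claim 3.} {\em The restriction in (II) is necessary.}

In Hermitian type, the pair $(\omega_\nu,J_\nu)$ defines a Hermitian form of
signature $(p,q)$ for the complex structure $J_\nu/\sqrt{-\delta_\nu}$. Its
real part is $g_\nu$, which tends to $g$. Its imaginary part is
$\pm\sqrt{-\delta_\nu}\,\omega_\nu$, which tends to zero. The Hermitian Gram
matrix of the vectors $w$ of the blocks $6^+$ therefore tends to the identity.
So there are at most $p$ such blocks, and similarly at most $q$ blocks $6^-$.

\ssk
{\bf Claim 4.} {\em Every member of (II) is a contraction.}

For fixed $J$, the forms $\omega$ making an admissible pair form a vector
space, and $\omega\mapsto g$ maps it onto the symmetric forms on $V/\ker J$. So
our pair is a limit of pairs for which $g$ is non-degenerate on $V/\ker J$.
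Since $\mathrm{rank}\,J\le m$, this can be done within the restriction on
signs. Such a pair has only blocks 1, 3 and $6^\pm$, and the number of blocks 1
is even. Now $1\oplus1$ and $3$ are both limits of $6^+$, and also of $6^-$:
multiply $J$, and in the first case $\omega$ too, by $\epsilon\to0^+$. Hence
our pair is a limit of sums of $m$ blocks $6^\pm$. In Hermitian type we can
arrange $p$ positive and $q$ negative signs. Finally, on each block replace
$J(Jw)=0$ by $J(Jw)=\delta w$, with $\delta$ small and of the required sign.
The resulting system is isomorphic to $V$.

\ssk
Replacing $(\omega,J)$ by $(s\omega,s^{-1}J)$ changes none of the invariants
used above. By Lemma \ref{UniqueLemma}, the list has no repetitions.
\EPf

\begin{rmk}
List (I) consists of homotopes found in \cite{BB2}: type 1.B for $M(1,m;\C)$,
and the polarized homotopes of the projective pair. The members of (II) still
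lie in the image of the Jordan--Lie functor. Indeed, put
$H(x,y)=g(x,y)-\omega(x,y)J$. Then $T(x,y,z)=H(x,y)z+H(z,y)x$ is a Jordan triple
product, being a limit of such products, and
$R_{\omega,J}(x,y)z=T(x,y,z)-T(y,x,z)$.
\end{rmk}

\subsection{The finiteness theorem}

\begin{thm}\label{FiniteTh}
For a real or complex semisimple LTS $V$ the following are equivalent:
\begin{description}
\item[(1)] $V$ has finitely many contractions;
\item[(2)] $V$ has at most countably many contractions;
\item[(3)] $V$ is a space form.
\end{description}
If $V$ is complex and is not a space form, then $\md(V)\ge1$.
\end{thm}

\Pf
By Proposition \ref{HomProp} and Theorem \ref{ClassTh}, (3) implies (1), and
(1) implies (2). Suppose that $V$ is not a space form. We give an algebraic
family of contractions, over a smooth irreducible variety with $\K$-points, in
which no complex isomorphism class is Zariski dense. A proper subvariety is
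nowhere dense in the manifold of $\K$-points. So Baire's theorem excludes (2),
and Lemma \ref{CountLemma} gives the last assertion.

\ssk
{\em Rank at least two.}
Fix a linear form $\varphi\ne0$ and let $\varphi(x)=1$. Multiply the basis
vectors of $\ker\varphi$ by $\epsilon\to0$, keeping $x$ fixed. The limit is a
LTS $V_x$ on $\K x\oplus V/\K x$, depending algebraically on $x$. Its only
non-zero products are
$$
[v,x,x]=-[x,v,x]=\Jac(x)v\qquad(v\in V/\K x).
$$
The Jacobi operator of $sx+v$ in $V_x$ has the same eigenvalues as
$s^2\Jac(x)$. Thus $V_x$ determines the eigenvalues of $\Jac(x)$, with
multiplicities, up to a common factor. The set of $x$ whose list of eigenvalues
is a multiple of a fixed list is a Zariski closed cone. If one class were
dense, this cone would be the whole complexified space. Then all non-nilpotent
Jacobi operators would have the same number of non-zero eigenvalues. By
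(\ref{RootEqn}), this fails for a regular and a non-zero singular element of
$\fa$.

\ssk
{\em Rank one.}
Both $\HH\PP^m$ and the Cayley plane contain $\HH\PP^2$ as a totally geodesic
submanifold. Up to a scalar factor, its LTS is $\HH^2$ with
\begin{equation}\label{GrassEqn}
[x,y,z]=xy^*z+zy^*x-yx^*z-zx^*y .
\end{equation}
We use the family $\Omega_{3,1}$. The elements of $\cL_{3,1}$ are the forms
$\det(x,y,Mz)$, with $M$ a traceless $3\times3$-matrix, and $\Gl_3\times\Gl_1$
acts on $M$ by conjugation and scaling. Take the column vectors
$$
x_1=(1,s_1)^t\,\mathbf i,\qquad x_2=(1,s_2)^t\,\mathbf j,\qquad
x_3=(1,s_3)^t\,\mathbf k
$$
with real $s_1,s_2,s_3$, and let $\pi$ be the real part of the first
coordinate. Then $\pi$ annihilates the $x_i$ and all their products with a
repeated index, and
$$
\pi[x_1,x_2,x_3]=s_2s_3+s_3s_1-2s_1s_2 .
$$
The cyclic permutations of this formula hold too. So we obtain a Zariski dense
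set of traceless diagonal matrices $M$. Their eigenvalues are not all
proportional to one list, and therefore no class is dense in $\Omega_{3,1}$.
\EPf

\subsection{The gap theorem and wildness}

\begin{thm}\label{GapTh}
Let $V$ range over the complex simple LTS which are not space forms, and let
$n=\dim V$.
\begin{description}
\item[(1)] There is an absolute constant $C>0$ such that
$Cn^2\le\md(V)\le n(n-1)/2$.
\item[(2)] For every $k$ there is $n_k$ such that, if $n\ge n_k$, then $V$ has
a family of contractions $N_{P,Q}$, indexed by all pairs of
$k\times k$-matrices, with the following properties. The structure constants
are affine functions of $(P,Q)$, and $N_{P,Q}\cong N_{P',Q'}$ if and only if
the two pairs are simultaneously conjugate.
\end{description}
\end{thm}

\Pf
Let $E,F$ carry non-degenerate forms, both symmetric or both skew-symmetric,
with $\dim E=2$. Then $\Hom(E,F)$ with the product (\ref{GrassEqn}), where $*$
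is now the adjoint, is the complexified LTS of a real Grassmannian of planes or
of a quaternionic projective space. We use two consequences of Cartan's list.

\begin{description}
\item[(a)] For fixed $r$, all but finitely many $V$ belong to real, complex or
quaternionic Grassmannians. Those which are not space forms contain a subsystem
$\Hom(E,F)$ with $\dim F\ge n/(2r)$: take real matrices supported on two
columns, or quaternionic matrices supported on one column.
\item[(b)] If $r>8$, then $V$ is classical and contains the LTS of traceless
symmetric $r\times r$-matrices. The off-diagonal blocks of size $2\times(r-2)$
form a subsystem $\Hom(E,F)$ with $\dim F=r-2$.
\end{description}

\nin
In particular, $\dim F$ can be chosen to tend to infinity with $n$.

Suppose $\dim F\ge4\ell+2$. Embed $E$ isometrically in $F$, and choose an
isotropic subspace $L\cong\C^\ell\otimes E$ of $E^\perp$. Then $\Hom(E,F)$
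contains $\End(E)\oplus\Hom(E,L)$, and $\Hom(E,L)=\C^\ell\otimes\End(E)$. For
$X,Y\in\End(E)$ and $Z\in\Hom(E,L)$,
$$
[Z,X,Y]=ZX^*Y,\qquad [X,Y,Z]=Z(Y^*X-X^*Y).
$$
In this direct sum, $\End(E)$ is a subsystem, and products with two arguments
in $\Hom(E,L)$ vanish. Put $A:=\End(E)\oplus(\C^\ell\otimes1)$. Let
$M:\End(E)/\C1\to\End(\C^\ell)$ be a linear map such that the images of the
$M(U)$ span $\C^\ell$. Choose $\pi:V\to\C^\ell$ which vanishes on $\End(E)$ and
sends $v\otimes U$ to $M(U)v$. Then $\pi(A)=0$, and the non-zero components of
the compression $t_M\in\cL_{\ell+4,\ell}$ are
\begin{equation}\label{tM}
t_M(v,X,Y)=-t_M(X,v,Y)=M(X^*Y)v,\qquad t_M(X,Y,v)=M(Y^*X-X^*Y)v .
\end{equation}

(1) The map $M\mapsto t_M$ is linear and injective. Lemmas \ref{CountLemma} and
\ref{FlagLemma} give
$$
\md(V)\ \ge\ 3\ell^2-(\ell+4)^2-\ell^2=\ell^2-8\ell-16 .
$$
By (a), this is a quadratic lower bound for all but finitely many $V$ of rank
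less than $42$. For the finitely many others, $\md(V)\ge1$ by Theorem
\ref{FiniteTh}. For $r\ge42$, Corollary \ref{ThirdCor} gives
$\md(V)\ge n^2/4$. The upper bound is Lemma \ref{CountLemma}.

\ssk
(2) Fix a basis of $\End(E)/\C1$. Then $M$ is a triple of matrices, that is, a
representation of the quiver with two vertices and three parallel arrows. Its
indecomposable representations of dimension $(1,1)$ correspond to the points of
$\PP^2$. We remove the freedom of changing the basis by adding summands of high
multiplicity, a familiar device in matrix problems (cf.\ \cite{BS}). Choose
$z_1,\ldots,z_4\in\PP^2$ in general position and put
$$
M_{P,Q}:=(1,P,Q)\oplus\bigoplus_{j=1}^4z_j^{\oplus j(k+3)},\qquad
N_{P,Q}:=N(t_{M_{P,Q}}).
$$
Here $\ell=11k+30$, so $N_{P,Q}$ is a contraction of $V$ for large $n$.
Conjugate pairs clearly give isomorphic systems.

For the converse, write $M=M_{P,Q}$ and $M'=M_{P',Q'}$. Each $M(U)$ with $U$
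non-scalar has rank greater than $3$. It follows that
$$
\C^\ell\otimes1=\{x\in A\mid t_M(A,x,A)\mbox{ spans a space of dimension}\le3\}.
$$
Indeed, for $x=v$ the span is $M(\End E)v$. For $x=X+v$ with $X\ne0$, it
contains the image of $M(X^*Y)$, where $Y$ can be chosen with $X^*Y$
non-scalar. The same holds for $M'$.

By Lemma \ref{FlagLemma}, an isomorphism $N_{P,Q}\cong N_{P',Q'}$ gives an
equivalence of $t_M$ and $t_{M'}$, which must preserve $\C^\ell\otimes1$. By
(\ref{tM}), $M$ is then isomorphic to $M'\circ\phi$ for some
$\phi\in\Gl(\End(E)/\C1)$. In both $M$ and $M'$, the multiplicity of $z_j$ lies
between $j(k+3)$ and $j(k+3)+k$, and that of any other point is at most $k$. By
the Krull--Schmidt theorem, $\phi$ fixes $z_1,\ldots,z_4$, and so is a scalar.
Thus $M\cong M'$. Cancelling the added summands gives
$(1,P,Q)\cong(1,P',Q')$, which means that the pairs are conjugate.
\EPf

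\subsection{Low dimensional cases and remaining questions}

{\bf A. The complex projective plane.}
Over $\C$, the LTS of $\C\PP^2$ has exactly ten contractions. They are the flat
system, the two systems of list (I), one of which is $V$ itself, and the seven
sums of blocks
$$
5,\qquad 1\oplus4,\qquad 2\oplus3,\qquad 6\oplus6,\qquad 6\oplus2,\qquad
6\oplus3,\qquad 6\oplus1\oplus1 .
$$
For $\C\PP^m$, list (I) has $m$ members, while counting sums of blocks shows
that list (II) has asymptotically $m^5/360$.

\msk
\nin{\bf B. Rank three.}
The traceless symmetric $4\times4$-matrices form a LTS with $n=9$, $r=3$ and
$\dim\h=6$. Its contraction variety has dimension $75$. The component $\cN_8$
of the boundary has dimension $74$ and carries at least two moduli.

\msk
\nin{\bf C. Exceptional spaces.}
Theorem \ref{BoundaryTh} needs no Jordan structure. For
$E_8/\mathrm{Spin}(16)$, where $n=128$ and $r=8$, it gives six nilpotent
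boundary components $\cN_{122},\ldots,\cN_{127}$.

\msk
Two questions are not settled here. We do not list all components of the
boundary. Nor do we determine the asymptotic value of $\md(V)/n^2$ as the rank
tends to infinity; our results confine its limit points to the interval
$[1/3,1/2]$.

\end{document}
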